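\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\pagestyle{plain}

\title{Chiral Hodge cohomology and generalized Kummer manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperk\"ahler manifold of Kummer type and dimension $2n-2$ carries an action of $(\Z/n)^4$. For every $n$ and every character of order $n$, we determine the isotypic part of its chiral Hodge cohomology in all degrees, conformal weights and fermionic numbers. It lies in the middle degree, and the multiplicities of its massive $\mathcal N=4$ representations are the coefficients of a mock modular form. The proof rests on a sharp vanishing theorem, valid for all characters and all tensor bundles.
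\end{abstract}

\maketitle

\section{Introduction}

Mathieu moonshine began with the observation of Eguchi, Ooguri and Tachikawa \cite{EOT} that the massive $\mathcal N=4$ multiplicities in the elliptic genus of a K3 surface, which are the coefficients of the mock modular form
\[
\Sigma(q)=q^{-\frac18}(-2+90q+462q^2+1540q^3+\cdots),
\]
are dimensions of representations of $M_{24}$. An elliptic genus is only an alternating sum. Song \cite{So} and Wendland \cite{W} found actual vector spaces of these dimensions in the \textsl{chiral Hodge cohomology} $H^*(X,\Omega_X^{ch})$, the cohomology of the chiral de Rham complex of Malikov, Schechtman and Vaintrob \cite{MSV}. By an argument of Kapustin \cite{Kap}, this cohomology should be the space of BPS states of the sigma model on $X$ at infinite volume. So one wants to know the groups themselves, and not just their Euler characteristic.

On a K3 surface, $H^0$ and its dual $H^2$ are known, and the elliptic genus then gives $H^1$. On a hyperk\"ahler manifold of dimension $2m$, the space $H^0$ was found by Linshaw and Song \cite{LS}, and the associated graded object of each $H^i$ is a unitary $\mathcal N=4$ module \cite{So}. But now there are $2m-1$ intermediate degrees, and the elliptic genus does not separate them. In the corresponding sigma models, the D1--D5 conformal field theories, the question of which BPS states cancel is studied by perturbation theory and by refined indices; see \cite{BGR}\cite{HS} for recent work. Black hole physics suggests that the bulk of the states should lie in the middle degree, so that the index counts them without cancellation \cite{DGMS}.

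In this paper we prove an exact statement of this kind in every dimension. Let $A$ be an abelian surface, $n=m+1\geq2$, and let $s:A^{[n]}\to A$ be the sum map on the Hilbert scheme of $n$ points. The generalized Kummer variety $K=s^{-1}(0)$ is a hyperk\"ahler manifold of dimension $2m$ \cite{Be}, on which $\Gamma=A[n]\cong(\Z/n)^4$ acts by translations. For $n\geq 3$, let $X$ be any hyperk\"ahler manifold deformation equivalent to $K$; it inherits the action of $\Gamma$. For $n=2$, let $X=K$. We call $X$ a manifold of \textsl{Kummer type}. A subscript $\chi$ denotes the isotypic part for a character $\chi$ of $\Gamma$, and $\Omega_X^{ch}[k,p]$ is the part of conformal weight $k$ and fermionic number $p$.

\begin{thm}\label{thm:main}
Let $X$ be of Kummer type and dimension $2m=2n-2$, and let $\chi$ be a character of $\Gamma$ of order $d$.
\begin{enumerate}
\item $H^i(X,\Omega_X^{ch})_\chi=0$ if $|i-m|\geq n/d$. This bound is sharp.
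\item If $d=n$, so that only $H^m$ remains, then
\[
\sum_{k,l}\dim H^m(X,\Omega_X^{ch}[k,m+l])_\chi\,q^ky^l
\]
is the sum of the terms with integral powers of $q$ in
\begin{equation}\label{eq:long}
\prod_{j\geq1,\ n\nmid j}\frac{(1+yq^{j/n})^2(1+y^{-1}q^{j/n})^2}{(1-q^{j/n})^4}.
\end{equation}
\end{enumerate}
\end{thm}

The proportion of characters covered by (2) exceeds $1/\zeta(4)>0.92$ for every $n$. If $n$ is prime, (2) describes everything except the $\Gamma$-invariants. The product (\ref{eq:long}) is the partition function of one ``long string'' in the sense of Dijkgraaf, Moore, Verlinde and Verlinde \cite{DMVV}, with its center of mass removed. In Theorem \ref{thm:mock} we deduce the analogue of the theorem of Song and Wendland in all these dimensions: the spaces of $\mathcal N=4$ primitive vectors realize a vector-valued mock modular form of weight $\frac12$. For $d<n$ we also compute the Euler characteristic, but we do not determine the individual groups.

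Part (1) holds for every tensor bundle in place of $\Omega^{ch}_X$ (Theorem \ref{thm:vanish}). For the bundles $\Omega^p_X$, that is, in conformal weight zero, it is known from the work of G\"ottsche and Soergel \cite{GS} and Nieper-Wi\ss kirchen \cite{N2}; see also Fu \cite{F}. Those proofs use topology or Hodge modules, which do not apply to general tensor bundles. Verbitsky \cite{V3} proved vanishing theorems for hyperholomorphic bundles twisted by line bundles with $c_1\neq0$; the line bundles which occur here are flat. We use the stratification of \cite{GS} together with coherent local cohomology. The count of degrees is modelled on the theory of perverse coherent sheaves \cite{AB}, and the use of the product structure along the strata on Okounkov's factorization argument \cite[\S5.3]{O}. Part (2) also uses the formula for the ordinary elliptic genus of $K$, conjectured by Kawai and Yoshioka \cite{KY} and proved by Nieper-Wi\ss kirchen \cite{N1}.

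\section{Chiral de Rham complex and Kummer manifolds}

Let $X$ be a hyperk\"ahler manifold of dimension $2m$ with holomorphic tangent bundle $T$. A \textsl{tensor bundle} is the bundle associated to the symplectic frames of $T$ by a finite dimensional representation of $Sp(2m,\C)$. It is a direct sum of direct summands of bundles $T^{\otimes e}$, compatibly with symplectic automorphisms. We use the same letter for tensor bundles on different manifolds when they come from the same representation.

\subsection{Filtration}\label{sec:filt}
Define tensor bundles $V[k,p]$ by
\[
\sum_{k,p}V[k,p]\,q^ky^p=\bigotimes_{j\geq1}\big(S_{q^j}T\otimes S_{q^j}T^*\otimes\wedge_{y^{-1}q^j}T\otimes\wedge_{yq^{j-1}}T^*\big).
\]
The sheaf $\Omega_X^{ch}[k,p]$ has a finite filtration, independent of coordinates, whose associated graded sheaf is $V[k,p]$; see \cite{MSV} and \cite[\S2]{So}. We write $\cH^i(X,\Omega_X^{ch})$ for the associated graded object of the induced filtration on $H^i(X,\Omega_X^{ch})$. By \cite[\S3]{So}, it is a unitary module for the $\mathcal N=4$ vertex algebra of central charge $6m$, and symplectic automorphisms commute with this algebra.

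The equivariant elliptic genus of a symplectic automorphism $\gamma$ is
\begin{equation}\label{eq:ell}
Ell_{X,\gamma}(q,y)=y^{-m}\sum_{i,k,p}(-1)^{i+p}q^ky^p\trace_{H^i(X,V[k,p])}\gamma .
\end{equation}
The filtration shows that $V[k,p]$ may be replaced here by $\Omega^{ch}_X[k,p]$. We omit $\gamma$ when it is the identity.

\subsection{Deformations}
Let $n\geq3$. The automorphisms of $K$ acting trivially on $H^2(K,\Z)$ form the group $A[n]\rtimes\{\pm1\}$ \cite{BNS}, and the group of such automorphisms is a deformation invariant \cite[Theorem 2.1]{HT}. For $X$ of Kummer type, $\Gamma\cong(\Z/n)^4$ is the subgroup generated by its elements of order greater than $2$.

The next lemma is an equivariant form of a theorem of Verbitsky \cite[\S8]{V1}.

\begin{lemma}\label{lem:twistor}
Let $X$ be of Kummer type. The groups $\Gamma$ of $X$ and $K$ can be identified so that $H^i(X,V)\cong H^i(K,V)$ as $\Gamma$-modules, for all $i$ and all tensor bundles $V$.
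\end{lemma}

\begin{proof}
We may assume $n\geq3$. Two deformation equivalent irreducible hyperk\"ahler manifolds are joined by a finite chain of twistor families; see \cite[\S3]{V2} and \cite{MMV}. So it suffices to compare the members $X_t$, $t\in S^2$, of the twistor family of one hyperk\"ahler metric. Let $\omega_t$ be their K\"ahler forms.

The group $\Gamma$ of one member fixes its K\"ahler class, hence the Ricci flat metric. It then fixes the harmonic forms $\omega_t$, so it is the group $\Gamma$ of every member. It acts on the principal bundle $P$ of adapted frames, whose structure group is the compact group $Sp(m)$. For every $t$, the tensor bundle $V$ on $X_t$ is the same bundle with connection associated to $P$.

Let $S$ be the spinor bundle associated to $P$ by $Sp(m)\subset Spin(4m)$, and let $D$ be the Dirac operator on $S\otimes V$. For every $t$ we have $S\cong\wedge^{0,*}X_t$ and $D=\sqrt2(\bar\partial+\bar\partial^*)$. Thus, as $\Gamma$-modules,
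\[
\ker D\cong\bigoplus_iH^i(X_t,V).
\]
Clifford multiplication by $\omega_t$ acts on $\wedge^{0,i}X_t$ by $2\sqrt{-1}(i-m)$, up to a fixed sign. It therefore preserves $\ker D$, with the above summands as its eigenspaces. These operators span a copy of $\mathfrak{su}(2)$ commuting with $\Gamma$, and they are conjugate to each other under $SU(2)$. So their eigenspaces are isomorphic $\Gamma$-modules.
\end{proof}

\section{A vanishing theorem}

We work with algebraic varieties and the Zariski topology until Theorem \ref{thm:vanish}. By GAGA this does not change the cohomology of vector bundles on $A^{[n]}$ or $K$.

\subsection{Cohomology with supports}
The facts we need are in \cite{H}. A closed subset $Z'$ of a locally closed subset $Z$ gives a long exact sequence relating $H^*_{Z'}$, $H^*_Z$ and $H^*_{Z\setminus Z'}$. Hence vanishing in a given degree can be checked on the strata of a stratification.

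Let $Y$ be a smooth variety, $E$ a vector bundle on $Y$, and $Z\subset Y$ a reduced closed subscheme with ideal $I$. The local cohomology sheaf $\underline H^b_Z(E)$ is quasi-coherent, and vanishes for $b<\codim Z$. It is the union of the subsheaves $N_c$ annihilated by $I^c$, $c\geq0$. Put
\[
\cF_Z^{b,c}(E)=N_{c+1}/N_c .
\]
These are quasi-coherent sheaves on $Z$. Their formation commutes with pullback by smooth morphisms and with tensoring by line bundles.

\begin{lemma}\label{lem:support}
Let $M$ be a line bundle on $Y$. Suppose $H^a(Z,\cF_Z^{b,c}(E)\otimes M)=0$ for all $a<a_0$ and all $b,c$. Then $H^i_Z(Y,E\otimes M)=0$ for $i<a_0+\codim Z$.
\end{lemma}

\begin{proof}
By induction on $c$, $H^a(Y,N_c\otimes M)=0$ for $a<a_0$. Cohomology on a noetherian space commutes with direct limits, so the same holds for $\underline H^b_Z(E)\otimes M$. Now use the spectral sequence
\[
H^a(Y,\underline H^b_Z(E)\otimes M)\Rightarrow H_Z^{a+b}(Y,E\otimes M).\qedhere
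\]
\end{proof}

\begin{lemma}\label{lem:homog}
Suppose an algebraic group $G$ acts on $Y$ and $E$, preserving $Z$, and that $Z\cong G\times B$ with $G$ acting on the first factor by translation. Then $\cF_Z^{b,c}(E)$ is the pullback of a quasi-coherent sheaf on $B$.
\end{lemma}

\begin{proof}
The action and the projection $G\times Y\to Y$ are smooth. They give the same inverse image of $Z$ and isomorphic pullbacks of $E$. So the two pullbacks of $\cF_Z^{b,c}(E)$ to $G\times Z$ are isomorphic. Restrict this isomorphism to $G\times(\{1\}\times B)$.
\end{proof}

\subsection{Configuration spaces}
Let $\Conf_r\subset A^r$ be the open set of $r$-tuples of distinct points. Recall that a nontrivial $L\in\Pic^0(A)$ has no cohomology, and that the pullback of $L\in \Pic^0(A)$ by $(x_j)\mapsto\sum\mu_jx_j$ is $\boxtimes_jL^{\mu_j}$.

\begin{lemma}\label{lem:conf}
Let $L_1,\dots,L_r\in\Pic^0(A)$ and $\cL=L_1\boxtimes\cdots\boxtimes L_r$. Call a nonempty set $J\subset\{1,\dots,r\}$ neutral if $\bigotimes_{j\in J}L_j$ is trivial. Suppose that $\{1,\dots,r\}$ has no partition into more than $h$ neutral sets, where $h\geq 0$. Then
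\[
H^a(\Conf_r,\cL)=0\quad\text{for }a<r-h.
\]
\end{lemma}

\begin{proof}
We use induction on $r$. If all $L_j$ are trivial, then $h\geq r$ and there is nothing to prove. Otherwise $H^*(A^r,\cL)=0$, so
\[
H^a(\Conf_r,\cL)=H^{a+1}_\Delta(A^r,\cL),\qquad\Delta=A^r\setminus\Conf_r .
\]
This settles $r=1$, where $\Delta$ is empty. In general $\Delta$ has one stratum $C\cong\Conf_{r'}$ for each partition of $\{1,\dots,r\}$ into $r'<r$ blocks. Its closure $\bar C\cong A^{r'}$ is an abelian subvariety of codimension $2(r-r')$. By Lemma \ref{lem:homog}, with $G=\bar C$ and $B$ a point, the sheaves $\cF^{b,c}_{\bar C}(\cO)$ are free.

The restriction $\cL|_C$ is the external product of the bundles $\bigotimes_{j\in J}L_j$, with $J$ running over the blocks. These satisfy the hypothesis with the same $h$. By induction and Lemma \ref{lem:support},
\[
H^i_C(A^r,\cL)=0\quad\text{for }i<(r'-h)+2(r-r').
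\]
The last number is at least $r-h+1$. So $H^{a+1}_\Delta(A^r,\cL)=0$ for $a<r-h$.
\end{proof}

\subsection{Hilbert schemes}
A stratum of $A^{[n]}$ with $r$ points of support will contribute $r-h$ vanishing degrees by the last lemma, and $n-r$ more by its codimension. The sum does not depend on $r$.

\begin{thm}\label{thm:hilb}
Let $L\in\Pic^0(A)$ have order $d$ dividing $n$. For all $e\geq0$,
\[
H^i(A^{[n]},T^{\otimes e}\otimes s^*L)=0\quad\text{for }i<n-n/d.
\]
\end{thm}

\begin{proof}
Let $U_r\subset A^{[n]}$ be the open set of subschemes supported on at least $r$ points. For a partition $\mu=(\mu_1,\dots,\mu_r)$ of $n$, let $Z_\mu$ be the reduced locus of subschemes with multiplicities $\mu$. Then $U_r\setminus U_{r+1}$ is the disjoint union of the $Z_\mu$ with $r$ parts, and each is closed in $U_r$. It suffices to show that
\begin{equation}\label{eq:stratum}
H^i_{Z_\mu}(U_r,T^{\otimes e}\otimes s^*L)=0\quad\text{for }i<n-n/d .
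\end{equation}

Let $Y=\prod_jA^{[\mu_j]}$. The group $A^r$ acts on $Y$ by translating the factors independently, and this action lifts to $T_Y^{\otimes e}$. Let $Z\subset Y$ be the reduced closed locus where each of the $r$ subschemes is supported at one point. Translation gives an equivariant isomorphism
\[
Z\cong A^r\times B,
\]
where $B$ is the product of the reduced punctual Hilbert schemes of lengths $\mu_j$ at the origin. The punctual Hilbert scheme of length $w$ has dimension $w-1$ \cite{Br}, so $\dim B=n-r$. By Lemma \ref{lem:homog}, $\cF_Z^{b,c}(T_Y^{\otimes e})$ is the pullback of a sheaf $\mathcal G^{b,c}$ on $B$.

Let $Y^\circ\subset Y$ be the open set where the $r$ subschemes are disjoint. Taking their union defines an \'etale map $u:Y^\circ\to U_r$. In particular $u^*T=T_{Y^\circ}$. A union of $r$ disjoint nonempty subschemes has exactly $r$ points of support only if each has one. Hence
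\[
u^{-1}(Z_\mu)=Z\cap Y^\circ=\Conf_r\times B .
\]
The map $\Conf_r\times B\to Z_\mu$ is \'etale. Its fibres all have the same cardinality, namely the number of permutations of equal parts of $\mu$. So it is a finite \'etale covering, and $\codim Z_\mu=2n-(2r+n-r)=n-r$.

The pullback of $\cF^{b,c}_{Z_\mu}(T^{\otimes e})\otimes s^*L$ to this covering is $\cL\boxtimes\mathcal G^{b,c}$, where $\cL=\boxtimes_jL^{\mu_j}$. By the trace map and the K\"unneth formula, $H^a(Z_\mu,\cF^{b,c}_{Z_\mu}(T^{\otimes e})\otimes s^*L)$ is a direct summand of
\[
\bigoplus_{a'+a''=a}H^{a'}(\Conf_r,\cL)\otimes H^{a''}(B,\mathcal G^{b,c}).
\]
A set $J$ is neutral for $\cL$ exactly when $d$ divides $\sum_{j\in J}\mu_j$. A partition into neutral sets therefore has at most $n/d$ blocks. By Lemma \ref{lem:conf}, the displayed sum is zero for $a<r-n/d$. Lemma \ref{lem:support} now gives (\ref{eq:stratum}).
\end{proof}

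\begin{thm}\label{thm:vanish}
Let $X$ be of Kummer type and dimension $2m=2n-2$, and let $\chi$ be a character of $\Gamma$ of order $d$. For every tensor bundle $V$,
\[
H^i(X,V)_\chi=0\quad\text{if }|i-m|\geq n/d .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:twistor} we may take $X=K$, and it is enough to treat $V=T_K^{\otimes e}$. The map
\begin{equation}\label{eq:cover}
\nu:A\times K\to A^{[n]},\qquad(x,\xi)\mapsto\xi+x,
\end{equation}
is the base change by $s$ of the multiplication $[n]:A\to A$. It is an \'etale Galois covering with group $\Gamma$, acting by $\gamma(x,\xi)=(x-\gamma,\xi+\gamma)$. The $\chi$-part of $[n]_*\cO_A$ is a line bundle $L_\chi\in\Pic^0(A)$ of order $d$. Therefore
\[
H^i(A\times K,T_{A\times K}^{\otimes e})_\chi=H^i(A^{[n]},T^{\otimes e}\otimes s^*L_\chi).
\]
The left side contains $H^0(A,\cO)\otimes H^i(K,T_K^{\otimes e})_\chi$ as a direct summand. By Theorem \ref{thm:hilb}, this vanishes for $i<n-n/d$, that is, for $i\leq m-n/d$.

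Since $\Gamma$ preserves the symplectic form, Serre duality identifies $H^{2m-i}(K,V)_\chi$ with the dual of $H^i(K,V)_{\chi^{-1}}$. This gives the range $i\geq m+n/d$.
\end{proof}

\section{The equivariant elliptic genus}

Put $q=e^{2\pi i\tau}$ and $y=e^{2\pi iz}$. The weak Jacobi form of weight $-2$ and index $1$ is
\[
\phi(q,y)=(y-2+y^{-1})\prod_{j\geq1}\frac{(1-yq^j)^2(1-y^{-1}q^j)^2}{(1-q^j)^4}=\sum_{k,l}c(k,l)q^ky^l .
\]
For $w\geq1$ let
\[
\phi^{(w)}(q,y)=\sum_{k,l}c(wk,l)q^ky^l .
\]
The main theorem of \cite{N1} says that $\phi\cdot Ell_K$ is $n^4$ times the image of $\phi$ under the $n$-th index raising Hecke operator. Written out, it is
\begin{equation}\label{eq:NW}
\phi\cdot Ell_K=\sum_{a\mid n}a\,(n/a)^4\,\phi^{(n/a)}(q^a,y^a).
\end{equation}
This also holds for $n=1$, when $K$ is a point.

\begin{lemma}\label{lem:twine}
If $\gamma\in\Gamma$ has order $t$, then
\[
\phi\cdot Ell_{K,\gamma}=\sum_{t\mid a\mid n}a\,(n/a)^4\,\phi^{(n/a)}(q^a,y^a).
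\]
\end{lemma}

\begin{proof}
Let $\pi:A\to A'=A/\langle\gamma\rangle$ and $n'=n/t$. The map $\xi\mapsto\pi^{-1}(\xi)$ identifies $A'^{[n']}$ with the fixed locus of $\gamma$ in $A^{[n]}$. Let $s'$ be the sum map of $A'^{[n']}$, and let $\rho:A'\to A$ be the isogeny with $\rho\pi=[t]$. It has degree $t^3$. On the fixed locus, $s$ equals $\rho s'$ up to an additive constant. So the fixed locus in $K$ consists of $t^3$ fibres of $s'$. Each is a translate of the generalized Kummer variety $K'\subset A'^{[n']}$.

We next find the normal bundle. Write $\pi_*\cO_A=\bigoplus_{\zeta^t=1}M_\zeta$ with $M_\zeta\in\Pic^0(A')$. The eigenspaces of $\gamma$ on the tangent space of $A^{[n]}$ at $\pi^{-1}(\xi)$ are the spaces $\Hom(I_\xi,\cO_\xi\otimes M_\zeta)$. Any $M\in\Pic^0(A')$ is trivial near $\xi$, so the groups $\mathrm{Ext}^*(I_\xi,\cO_\xi\otimes M)$ have dimensions $2n',n',0$, as they do for trivial $M$. Hence the spaces $\Hom(I_\xi,\cO_\xi\otimes M)$ form a vector bundle on $A'^{[n']}\times\Pic^0(A')$. As $\Pic^0(A')$ is connected, each eigenbundle has the Chern classes of the tangent bundle of $A'^{[n']}$. On a fibre of $s'$, these are the Chern classes of $T_{K'}\oplus\cO^2$. To pass from the tangent bundle of $A^{[n]}$ to that of $K$, we remove a bundle $\cO^2$ on which $\gamma$ acts trivially.

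Now put
\[
f(v;q,y)=y^{-\frac12}\prod_{j\geq1}\frac{(1-yq^{j-1}v^{-1})(1-y^{-1}q^jv)}{(1-q^{j-1}v^{-1})(1-q^jv)},\qquad g(x;q,y)=xf(e^x;q,y).
\]
Then $g(0;q,y)^2=\phi(q,y)$. In the holomorphic Lefschetz formula \cite{AS} for (\ref{eq:ell}), a Chern root $x$ of the fixed component contributes the factor $g(x;q,y)$. A Chern root $x$ of the normal eigenbundle with eigenvalue $\zeta$ contributes $f(\zeta e^x;q,y)$. From $\prod_{\zeta^t=1}(1-\zeta v)=1-v^t$ we get
\[
g(x;q,y)\prod_{\zeta^t=1,\ \zeta\neq1}f(\zeta e^x;q,y)=t^{-1}g(tx;q^t,y^t).
\]
Let $x$ run over the $2n'$ Chern roots of $T_{K'}\oplus\cO^2$. Since $\dim K'=2n'-2$,
\[
\phi\cdot Ell_{K,\gamma}=t^3\int_{K'}\prod_xt^{-1}g(tx;q^t,y^t)=t\,\phi(q^t,y^t)\,Ell_{K'}(q^t,y^t).
\]
Substituting (\ref{eq:NW}) for $K'$ proves the lemma.
\end{proof}

Let $Ell_X^\chi=|\Gamma|^{-1}\sum_\gamma\chi(\gamma)^{-1}Ell_{X,\gamma}$. It is the graded Euler characteristic of $H^*(X,\Omega_X^{ch})_\chi$.

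\begin{thm}\label{thm:euler}
If $X$ is of Kummer type and $\chi$ has order $d$, then
\[
Ell_X^\chi=\frac1{\phi(q,y)}\sum_{a\mid(n/d)}a\,\phi^{(n/a)}(q^a,y^a).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:twistor}, take $X=K$. For $a\mid n$, the function equal to $(n/a)^4$ on $A[a]$ and to zero elsewhere is the character of the regular representation of $\Gamma/A[a]$. Since $A[a]=(n/a)\Gamma$, this representation contains $\chi$ once if $d$ divides $n/a$, and otherwise does not contain it. Apply Lemma \ref{lem:twine}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Taking the $\chi$-part is exact. So the vanishing in (1) follows from Theorem \ref{thm:vanish} and the finite filtration of \S\ref{sec:filt}.

By Theorem \ref{thm:euler}, the $q^0$ term of $Ell_X^{\chi^{-1}}$ is
\[
\sum_{a\mid(n/d)}a\,\frac{y^a-2+y^{-a}}{y-2+y^{-1}} .
\]
It contains $y^{\pm(n/d-1)}$ with nonzero coefficient. Thus $H^*(X,\Omega_X^p)_{\chi^{-1}}\neq0$ for $p=m\pm(n/d-1)$. By Hodge symmetry, $H^p(X,\Omega_X^*)_\chi\neq0$ for these $p$. This is the weight zero part of $H^p(X,\Omega^{ch}_X)_\chi$, so the bound is sharp.

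Let $d=n$. Only $H^m$ contributes to $Ell_X^\chi$, and Theorem \ref{thm:euler} becomes
\begin{equation}\label{eq:char}
\sum_{k,l}\dim H^m(X,\Omega_X^{ch}[k,m+l])_\chi\,q^k(-y)^l=\frac{\phi^{(n)}(q,y)}{\phi(q,y)}.
\end{equation}
The right side is the part of $\phi(q^{1/n},y)/\phi(q,y)$ with integral powers of $q$. Replacing $y$ by $-y$ turns this quotient into (\ref{eq:long}). \qed

\medskip
For example, let $n=3$, so that $X$ is a fourfold. For each of the $80$ nontrivial characters, the groups $H^2(X,\Omega_X^{ch}[1,p])_\chi$ with $p=0,\dots,4$ have dimensions $8,38,60,38,8$.

The proof gives the same dimensions for $V[k,p]$ as for $\Omega_X^{ch}[k,p]$. So on characters of order $n$, the Hodge-elliptic genus of Kachru and Tripathy \cite{KT} agrees with the chiral one of \cite{W}. The two differ on the full cohomology of a K3 surface \cite{W}.

\begin{cor}\label{cor:hilb}
Let $\chi$ have order $n$, and let $\mathbb L=(\nu_*\C)_\chi$ be the corresponding rank one local system on $A^{[n]}$. For all $i,k,l$,
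\[
\dim H^i(A^{[n]},\Omega^{ch}[k,n+l]\otimes_\C\mathbb L)=\binom{2}{i-n+1}\,|c(nk,l)| .
\]
\end{cor}

\begin{proof}
By (\ref{eq:cover}), these groups are the graded pieces of $H^i(A\times K,\Omega^{ch})_\chi$. The K\"unneth map from $H^*(A,\Omega_A^{ch})\otimes H^*(K,\Omega_K^{ch})$ to $H^*(A\times K,\Omega^{ch})$ is an isomorphism, because it is one for the associated graded bundles. In flat coordinates, $\Omega_A^{ch}[k,1+l]$ is a sum of $|c(k,l)|$ copies of $\cO_A$, and translations act trivially on its cohomology. Since $|c(k,l)|=(-1)^{l+1}c(k,l)$ and $\dim H^a(A,\cO)=\binom2a$, the claim follows from (\ref{eq:char}).
\end{proof}

The numbers $c(nk,l)$ are the single long string terms in the index of Maldacena, Moore and Strominger \cite{MMS} for the D1--D5 system on a four-torus. The corollary exhibits them, up to sign, as exact dimensions.

\section{Relation to mock modular forms and Mathieu moonshine}

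\subsection{Unitary representations}
Let $M_{m,h,l}$ be the irreducible unitary Ramond module of the $\mathcal N=4$ algebra with central charge $6m$, conformal weight $h$ and isospin $l$. We normalize as in \cite{So}, so that its highest weight vector has weight $h-\frac m4$ and fermionic number $m+2l$. The massless modules have $h=\frac m4$ and $0\leq 2l\leq m$. The massive modules have $h>\frac m4$ and $1\leq2l\leq m$. In the character $ch^{\tilde R}_{m,h,l}$, a vector of weight $k$ and fermionic number $p$ counts as $q^k(-y)^{p-m}$. Put
\begin{align*}
\Psi&=\frac{y+1}{y-1}\prod_{j\geq1}\frac{(1-y^2q^j)(1-y^{-2}q^j)(1-q^j)^2}{(1-yq^j)^2(1-y^{-1}q^j)^2},\\
\mu_n&=\sum_{j\in\Z}q^{nj^2}y^{2nj}\,\frac{q^jy+1}{q^jy-1},\\
\theta_{n,r}&=\sum_{j\equiv r\ (2n)}q^{j^2/4n}y^j,\qquad S_{n,r}=\sum_{j\equiv r\ (2n)}j\,q^{j^2/4n}.
\end{align*}
The function $\Psi$ is a meromorphic Jacobi form of weight $1$ and index $1$. The character formulas of Eguchi and Taormina \cite{ET} (see also \cite{CDH}) give
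\begin{equation}\label{eq:ET}
\Psi\,ch^{\tilde R}_{m,\frac m4,0}=\mu_n,\qquad
\Psi\,ch^{\tilde R}_{m,k+\frac m4,\frac r2}=(-1)^rq^{k-\frac{r^2}{4n}}(\theta_{n,r}-\theta_{n,-r})
\end{equation}
for $k>0$ and $1\leq r\leq m$.

We also use the following result of Zwegers \cite{Z}; see \cite[\S8]{DMZ}. Let $S^*_{n,r}$ be the nonholomorphic Eichler integral of $S_{n,r}$. There is a constant $\kappa\neq0$ such that
\begin{equation}\label{eq:Zw}
\mu_n+\kappa\sum_{r=1}^{m}S^*_{n,r}\,(\theta_{n,r}-\theta_{n,-r})
\end{equation}
transforms as a Jacobi form of weight $1$ and index $n$ for $SL(2,\Z)$.

Fix $\chi$ of order $n$. Let $\cA_{k,r}(X)$ be the space of $\mathcal N=4$ primitive (highest weight) vectors of weight $k$ and fermionic number $m+r$ in $\cH^m(X,\Omega_X^{ch})_\chi$. Put
\[
\Sigma_{n,r}(q)=(-1)^{r+1}\sum_{k\geq1}\dim\cA_{k,r}(X)\,q^{k-\frac{r^2}{4n}},\qquad 1\leq r\leq m .
\]

\begin{thm}\label{thm:mock}
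Let $X$ be of Kummer type and let $\chi$ have order $n$. Then
\[
\cH^m(X,\Omega_X^{ch})_\chi=M_{m,\frac m4,0}\oplus\bigoplus_{k\geq1}\bigoplus_{r=1}^mM_{m,k+\frac m4,\frac r2}\otimes\cA_{k,r}(X),
\]
and the multiplicities are determined by
\begin{equation}\label{eq:mock}
\sum_{r=1}^m\Sigma_{n,r}\,(\theta_{n,r}-\theta_{n,-r})=\mu_n-\Psi\,\frac{\phi^{(n)}}{\phi}.
\end{equation}
The vector $(\Sigma_{n,r})_r$ is a mock modular form of weight $\frac12$ for $\Gamma_0(n)$. Its shadow is a nonzero multiple of $(S_{n,r})_r$.
\end{thm}

\begin{proof}
By \S\ref{sec:filt}, the module is unitary, so it is a direct sum of modules $M_{m,h,l}$. By (\ref{eq:char}), its weight zero part is one dimensional, of fermionic number $m$. Hence the only massless summand is one copy of $M_{m,\frac m4,0}$. Multiplying (\ref{eq:char}) by $\Psi$ and using (\ref{eq:ET}) gives (\ref{eq:mock}).

As a function of $\tau$ and $z$, the series $\phi^{(n)}$ is the average of $\phi$ over the points $(\frac{\tau+b}n,z)$ with $b\in\Z/n$. It is therefore a weak Jacobi form of weight $-2$ and index $n$ for $\Gamma_0(n)$. So $\Psi\phi^{(n)}/\phi$ transforms with weight $1$ and index $n$. Subtracting it from (\ref{eq:Zw}) shows that
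\[
\sum_r(\Sigma_{n,r}+\kappa S^*_{n,r})(\theta_{n,r}-\theta_{n,-r})
\]
transforms in the same way. The theta functions are linearly independent as functions of $z$, and form a vector-valued Jacobi form of weight $\frac12$ and index $n$. So $(\Sigma_{n,r}+\kappa S^*_{n,r})_r$ transforms with weight $\frac12$ and the dual multiplier.
\end{proof}

\subsection{Kummer surfaces and fourfolds}
For $n=2$, the manifold $X$ is a K3 surface, and the $15$ nontrivial elements of $\Gamma$ are symplectic involutions. They belong to the class $2A$ of $M_{24}$. By the main theorem of \cite{So},
\[
\Sigma_{2,1}=\tfrac1{16}(\Sigma-\Sigma_{2A})=q^{-\frac18}(6q+28q^2+98q^3+\cdots),
\]
where $\Sigma_{2A}$ is the McKay--Thompson series. So the spaces $\cA_{k,r}(X)$ extend to all $n$ the part of the Mathieu moonshine module on which $\Gamma$ acts by a given nontrivial character. For $n=3$, equation (\ref{eq:mock}) gives
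\[
\Sigma_{3,1}=-22q^{\frac{11}{12}}+\cdots,\qquad\Sigma_{3,2}=7q^{\frac23}+\cdots .
\]

Our method does not construct the action of $M_{24}$ asked for in \cite{So}, and it gives no vanishing for the trivial character. For the latter, a natural question is whether the $\Gamma$-invariant classes below the middle degree all lie in the vertex subalgebra generated by the Hodge cohomology and the $\mathcal N=4$ algebra.

\end{document}
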